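\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm,latexsym,cite}

\makeatletter
\renewcommand{\@seccntformat}[1]{{\csname the#1\endcsname}.\hspace{.5em}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\pf}{\noindent{\it Proof.} }
\renewcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A converse theorem for Ramanujan-type\\[4pt] congruences and its applications}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\small{\bf Abstract.}}
We prove that a truncated series of Ramanujan--Sato type can vanish modulo $p$ for more than half of the primes only at a point of complex multiplication, and only with the linear factor that occurs in the corresponding series for $1/\pi$. The proportion one half is best possible. As applications we find all polynomial weights that give such congruences in Ramanujan's four hypergeometric families, for real arguments to the left of the singular point, and we show that the congruences imply the series for $1/\pi$. For the sequences considered, this settles one direction of a criterion conjectured by Z.-W. Sun, in qualitative form.

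\section{Introduction}
The cases $d=2,3,4,6$ of Clausen's identity
\begin{align*}
{}_3F_2\left[\begin{array}{c}1/2,\,1/d,\,1-1/d\\ 1,\,1\end{array};4x(1-x)\right]
=\left\{{}_2F_1\left[\begin{array}{c}1/d,\,1-1/d\\ 1\end{array};x\right]\right\}^2
\end{align*}
lie behind the classical series
\begin{align}
\sum_{k=0}^{\infty}(ak+b)A_kz^k=\frac{c}{\pi},\qquad
A_k=C^k\,\frac{(1/2)_k(1/d)_k(1-1/d)_k}{k!^3}. \label{eq:hyp}
\end{align}
Here $C=64,108,256,1728$ respectively, and $a,b,c,z$ are algebraic. Van Hamme \cite{VH} and Zudilin \cite{Zud} observed that truncating such a series after $p$ terms gives $\pm bp$ modulo $p^3$. In particular,
\begin{align}
\sum_{k=0}^{p-1}(ak+b)A_kz^k\equiv 0\pmod p. \label{eq:cong}
\end{align}

This paper grew out of the terminating $q$-Clausen-Orr formula of Guo, Guo and Zeng \cite{GGZ}. One of its limiting cases is
\begin{align*}
&\left(\sum_{k}{m\choose k}{n\choose k}(1-x)^k\right)\left(\sum_{k}{m\choose k}{n\choose k}(1-x^{-1})^k\right)\\
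&\qquad=\sum_{k}{n+k\choose 2k}{m\choose k}{m+k\choose k}(2-x-x^{-1})^k,
\end{align*}
which evaluates the square of a Delannoy number when $x=-1$. For $m=n=(p-1)/2$ the right-hand side is congruent to $\sum_{k<p}{2k\choose k}^3z^k$ with $z=(2-x-x^{-1})/256$. Thus the truncated series factorizes modulo $p$. We shall use a weighted form of this factorization to find {\it all} solutions $(a,b,z)$ of \eqref{eq:cong}.

Much is known when $z$ is a point of complex multiplication. Chisholm et al.~\cite{CDLNS} proved the congruences of Van Hamme and Zudilin modulo $p^2$ for a large class of such points, and Babei et al.~\cite{BRSTT} treated further series. Beukers \cite{Beukers} reached the modulus $p^3$ for suitable split primes, and many individual cases have $q$-analogues (see \cite{GZ}). These results start from a known series and deduce a congruence. In experimental work the congruences are also used in the opposite direction, as evidence for a series, and Z.-W. Sun \cite[Section 1]{Sun} conjectured a general criterion by which a series for $1/\pi$ exists if and only if the matching congruences modulo $p^2$ hold. As far as we know, it has not been decided before, even for \eqref{eq:hyp}, whether there are congruences that come from no such series.

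We first fix the class of sequences. Let $q=e^{2\pi i\tau}$ and $D=q\,d/dq$, and let $E_2,E_4,E_6$ be the normalized Eisenstein series. An integer sequence $(A_k)$ with $A_0=1$ and generating function $F(t)=\sum_k A_kt^k$ is said to be {\it of modular type} if it has the following two properties.
\begin{itemize}
\item[(L)] For all large primes $p$ we have $A_{lp+k}\equiv A_lA_k\pmod p$ whenever $l\geqslant0$ and $0\leqslant k<p$.
\item[(M)] For some subgroup of finite index in $\mathrm{SL}_2(\Z)$ there is a modular function $t\in q+q^2\Z[[q]]$ such that the square of $f=F(t(q))$ is a meromorphic modular form of weight $4$.
\end{itemize}
We call $\tau$ a {\it regular point} if $t$ and $f^2$ are holomorphic at $\tau$, none of $t$, $Dt$, $f^2$ vanishes there, and $z=t(\tau)$ is algebraic. We then continue $f$ from $i\infty$ to $\tau$ along some path. The point is {\it principal} if, in addition, $F$ converges near $z$ and $F(t)=f$ near $\tau$.

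The four sequences \eqref{eq:hyp} are of modular type; see \cite{ABD} for (L) and \cite{Cooper} for (M). For $d=6$ one has $t=1/j$ and $f^2=E_4$. For $d=2,3,4$, with $N=4,3,2$ respectively, one has
\begin{align}
t=\frac{h}{(1+Ch/4)^2},\qquad f=\frac{Dh}{h},\qquad h=\left(\frac{\eta(N\tau)}{\eta(\tau)}\right)^{24/(N-1)}. \label{eq:param}
\end{align}
In these four cases every algebraic $z\neq0,1/C$ is attained at a regular point, and at a principal point if $|z|<1/C$. The Ap\'ery numbers, the Domb numbers and the other sporadic sequences of the third order are also of modular type \cite{Cooper,MS}.

At a regular point put
\begin{align}
\mu=\frac{tf}{Dt},\qquad \rho=\frac{t}{Dt}\left(\frac{1}{2\pi\im\tau}-\frac{Df}{f}\right). \label{eq:rho}
\end{align}
If the point is principal, then the chain rule gives
\begin{align}
\sum_{k=0}^\infty(k+\rho)A_kz^k=\frac{\mu}{2\pi\im\tau}. \label{eq:ram}
\end{align}
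The value $\mu$ is always algebraic. When $\tau$ is imaginary quadratic, so are $\rho$ and $\im\tau$, and \eqref{eq:ram} is a Ramanujan--Sato series.

Congruences between elements of a number field $K$ are read through embeddings $K\to\Qb_p$. A congruence holds at an embedding if the difference of its two sides has positive valuation, and ``for all large $p$'' means at every embedding for every large prime. If $\nu(p)$ is the proportion of the $[K:\Q]$ embeddings at which it holds, then its {\it upper density} is
\begin{align*}
\limsup_{x\to\infty}\frac{1}{\log x}\sum_{p\leqslant x}\nu(p)\frac{\log p}{p}.
\end{align*}
This does not depend on $K$. For rational data it agrees with the natural density of the set of primes whenever the latter exists.

Our main result is the following dichotomy.

\begin{thm}\label{thm:main}
Let $(A_k)$ be of modular type, let $\tau$ be a regular point with $z=t(\tau)$, and let $a,b$ be algebraic numbers, not both zero.
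\begin{itemize}
\item[{\rm(i)}] If $\tau$ is imaginary quadratic and $b=a\rho$, then \eqref{eq:cong} holds for all large $p$.
\item[{\rm(ii)}] In every other case \eqref{eq:cong} has upper density at most $1/2$.
\end{itemize}
If $\tau$ is imaginary quadratic and $b\neq a\rho$, then the density is exactly $1/2$.
\end{thm}

Part (i) is known in substance \cite{CDLNS,Beuk0}; the new assertion is (ii). Wherever the theorem of \cite{CDLNS} applies, it follows that the congruence modulo $p$ for a bare majority of the primes already forces the supercongruence modulo $p^2$. It also follows that the known lists of such congruences are complete. We record the family that contains the Chudnovsky series.

\begin{cor}\label{cor:eleven}
Let $j,a,b$ be rational with $j\neq0,1728$ and $(a,b)\neq(0,0)$. The congruence
$$
\sum_{k=0}^{p-1}(ak+b)\frac{(6k)!}{(3k)!\,k!^3}\,j^{-k}\equiv0\pmod p
$$
has upper density greater than $1/2$ in exactly the following eleven cases:
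$$
\begin{array}{c|c||c|c}
j & a:b & j & a:b\\ \hline
20^3 & 28:3 & -96^3 & 342:25\\
2\cdot30^3 & 11:1 & -3\cdot160^3 & 506:31\\
66^3 & 63:5 & -960^3 & 5418:263\\
255^3 & 133:8 & -5280^3 & 261702:10177\\
-15^3 & 63:8 & -640320^3 & 545140134:13591409\\
-32^3 & 154:15 & &
\end{array}
$$
\end{cor}

For a polynomial $R\in\Qb[k]$ write
$$
S_p(R)=\sum_{k=0}^{p-1}R(k)A_kz^k.
$$
By Theorem \ref{thm:main} and \eqref{eq:ram}, a congruence with a linear weight at a principal point implies a series for $1/\pi$. This is the direction from congruences to series in Sun's criterion, with a weaker hypothesis and without the precise shape of the constant. The next result allows weights of any degree.

\begin{thm}\label{thm:poly}
Let $(A_k)$ be of modular type, and let $\tau$ be a principal point such that $j(\tau)$ has a real conjugate. If $R\in\Qb[k]$ and $S_p(R)\equiv0\pmod p$ for all large $p$, then
$$
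\sum_{k=0}^\infty R(k)A_kz^k=\frac c\pi
$$
with $c$ algebraic. Moreover, $c=0$ unless $\tau$ is imaginary quadratic.
\end{thm}

In the hypergeometric cases the weights can be listed.

\begin{cor}\label{cor:poly}
Let $(A_k)$ be one of the sequences \eqref{eq:hyp}, and let $z=t(\tau)$ be a real algebraic number with $z\neq0$ and $z<1/C$. Then $R\in\Qb[k]$ satisfies $S_p(R)\equiv0\pmod p$ for all large $p$ if and only if
\begin{align}
R(k)=k^3P(k-1)-Cz\Big(k+\frac12\Big)\Big(k+\frac1d\Big)\Big(k+1-\frac1d\Big)P(k)+a(k+\rho) \label{eq:tele}
\end{align}
for some $P\in\Qb[k]$ and $a\in\Qb$, where $a=0$ unless $\tau$ is imaginary quadratic.
\end{cor}

The proofs rest on two results about elliptic curves. On the curve
\begin{align}
E:\quad y^2=4x^3-g_2x-g_3 \label{eq:E}
\end{align}
let $u=-2x/y$ and $\omega=dx/y$. Expanding at the origin, we define $\alpha_k,\beta_k\in\Z[g_2/4,g_3/4]$ by
$$
\omega=\sum_{k\geqslant1}\alpha_ku^{k-1}\,du,\qquad
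x\omega=\Big(u^{-2}+\sum_{k\geqslant1}\beta_ku^{k-1}\Big)du
$$
(see \cite[Chapter IV]{Silverman}). Modulo $p$ the number $\alpha_p$ is the Hasse invariant, so it vanishes exactly at the supersingular primes. The first result is the truncated Clausen formula that we need.

\begin{thm}\label{thm:clausen}
Let $(A_k)$ be of modular type and let $\tau$ be a regular point. Then the values at $\tau$ of
\begin{align}
g_2=\frac{E_4}{12f^2},\qquad g_3=-\frac{E_6}{216f^3} \label{eq:g}
\end{align}
are algebraic, and there is a linear map $R\mapsto Q_R(X)=c_0+c_1X+c_2X^2$ from $\Qb[k]$ to $\Qb[X]$ such that
\begin{align}
S_p(R)\equiv c_0\alpha_p^2+c_1\alpha_p\beta_p+c_2\beta_p^2\pmod p\quad\text{for all large $p$}. \label{eq:clausen}
\end{align}
If $\deg R\leqslant2$, then $\deg Q_R=\deg R$. If $\tau$ is principal, then
\begin{align}
\sum_{k=0}^\infty R(k)A_kz^k=f(\tau)\,Q_R\!\left(\frac{E_2(\tau)}{12f(\tau)}\right). \label{eq:arch}
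\end{align}
\end{thm}

This is close to material in Katz \cite{Katz73} and in \cite{CDLNS,Beukers}, and we prove it for completeness. The heart of the paper is the second result.

\begin{thm}\label{thm:density}
Let $g_2,g_3,s$ be algebraic with $g_2^3\neq27g_3^2$. Then the congruence $\beta_p\equiv s\alpha_p\pmod p$ has upper density at most $1/2$.
\end{thm}

The proof is a transcendence argument in the manner of the Chudnovskys' work on Grothendieck's conjecture \cite{CC85}, later developed by Andr\'e \cite{Andre} and Bost \cite{Bost}. Bost's criterion, applied to the universal vector extension of $E$, shows that the congruence cannot hold for all large $p$. This does not suffice here, because \eqref{eq:cong} holds automatically at the supersingular primes. Versions of such criteria with densities appear in \cite{Herblot,Tang}. We obtain the optimal constant $1/2$ by building the auxiliary function from high derivatives of a single theta function.

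We proceed as follows. Section \ref{sec:lemmas} contains three lemmas on elliptic curves. Theorems \ref{thm:clausen} and \ref{thm:density} are proved in Sections \ref{sec:clausen} and \ref{sec:density}. From them we derive Theorem \ref{thm:main} in Section \ref{sec:main} and Theorem \ref{thm:poly} in Section \ref{sec:poly}, each together with its corollary.

\section{Three lemmas\label{sec:lemmas}}
The first two lemmas are classical (compare \cite{Katz73,Katz76}).

\begin{lem}\label{lem:cartier}
Let \eqref{eq:E} be an elliptic curve over a finite field of characteristic $p\geqslant5$, and let $s$ lie in that field.
\begin{itemize}
\item[{\rm(a)}] If $\beta_p=s\alpha_p$, then $\beta_{kp}=s\alpha_{kp}$ for all $k\geqslant1$.
\item[{\rm(b)}] The elements $\alpha_p$ and $\beta_p$ are not both zero.
\end{itemize}
\end{lem}
\pf The Cartier operator $\mathcal C$ preserves regularity at each point and acts on expansions by
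$$
\mathcal C\Big(\sum_k c_ku^k\frac{du}{u}\Big)=\sum_kc_{kp}^{1/p}u^k\frac{du}u.
$$
Hence $\mathcal C((x-s)\omega)$ is regular everywhere, and so it equals $(\beta_p-s\alpha_p)^{1/p}\omega$. This proves (a).

If $\alpha_p=0$, then in the same way $\mathcal C(\omega)=0$. Therefore $\omega=dg$ for a function $g$ that is regular on the affine curve. The polar part of $g$ at the origin involves only the powers $u^{-kp}$. Every pole order $k\geqslant2$ occurs in the coordinate ring, so after subtracting a $p$-th power we may assume that $g=cu^{-p}+c'+u+O(u^2)$. The only pole of $gx\omega$ is the origin, where its residue is $c\beta_p+1$. By the residue theorem $\beta_p\neq0$. \qed

Over $\mathbb C$, let $\Lambda$ be the period lattice of \eqref{eq:E}, and let $\wp,\zeta,\sigma$ be its Weierstrass functions. With $x=\wp(w)$ and $y=\wp'(w)$ we have
\begin{align}
w=\sum_{k\geqslant1}\alpha_k\frac{u^k}{k},\qquad
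\zeta(w)+sw=\frac1u-\sum_{k\geqslant1}(\beta_k-s\alpha_k)\frac{u^k}{k}. \label{eq:exp}
\end{align}
The quasi-period of $\zeta$ along $\varpi\in\Lambda$ is a linear combination of $\varpi$ and $\overline\varpi$. Hence there is a unique $s^*\in\mathbb C$ for which the quasi-periods of $\zeta(w)+s^*w$ are proportional to $\overline\varpi$.

\begin{lem}\label{lem:cm}
Suppose that $g_2,g_3$ are algebraic and that $E$ has complex multiplication. Then $s^*$ is algebraic. Let $p$ be a large prime. If $p$ is inert in the field of complex multiplication, then $\alpha_p\equiv0\pmod p$. If $p$ splits, then $\beta_p\equiv s^*\alpha_p$ and $\alpha_p\not\equiv0\pmod p$ at every embedding.
\end{lem}
\pf Take a non-real $\lambda$ with $\lambda\Lambda\subset\Lambda$, and put $X=\zeta+s^*w$. Then $g(w)=X(\lambda w)-\overline\lambda X(w)$ is an odd elliptic function, and
$$
dg=\overline\lambda\,x\omega-[\lambda]^*(x\omega)+(\lambda-\overline\lambda)s^*\omega.
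$$
The first two terms are defined over $\Qb$, and $\omega,x\omega$ form a basis of the algebraic de Rham cohomology. It follows that $s^*$ is algebraic and that $g$ is defined over $\Qb$.

For large $p$ the expansions in $u$ of $g$ and of $u(\lambda w)=\lambda u+\cdots$ have $p$-integral coefficients, and $\lambda$ and $\lambda-\overline\lambda$ are units. Substitute $u(\lambda w)$ into the two series \eqref{eq:exp}, with $s=s^*$. The results are $\lambda w$ and $\overline\lambda X+g$. Comparing the coefficients of $u^p$ and multiplying by $p$, we get
$$
\alpha_p(\lambda^p-\lambda)\equiv0,\qquad(\beta_p-s^*\alpha_p)(\lambda^p-\overline\lambda)\equiv0\pmod p.
$$
Now $\lambda^p\equiv\overline\lambda$ when $p$ is inert, and $\lambda^p\equiv\lambda$ when $p$ splits. In the split case $\alpha_p\not\equiv0$ by Lemma \ref{lem:cartier}(b). \qed

For primes of degree one the next lemma is a theorem of Serre \cite{Serre}. Our notion of density gives positive weight to primes of higher degree, so we need these as well.

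\begin{lem}\label{lem:ss}
Let $E$ be an elliptic curve without complex multiplication over a number field $K$. The rational primes lying below a prime of supersingular reduction form a set of density zero.
\end{lem}
\pf We may assume that $K/\Q$ is Galois, of degree $n$. Fix a prime $\ell$, and let $V$ be the rational $\ell$-adic Tate module of $E$. Let $G$ be the image of $\mathrm{Gal}(\Qb/\Q)$ in the representation induced from $V$, let $\mathbf G$ be its Zariski closure, and let $\mathbf G^0$ be the identity component.

By Serre \cite[Chapter IV]{Serre}, the image of $\mathrm{Gal}(\Qb/K)$ in $\mathrm{GL}(V)$ is open. So the action on $V$ gives a surjection $\phi:\mathbf G^0\to\mathrm{GL}_2$. The same holds for each conjugate of $V$. Thus $\mathbf G^0$ has a faithful semisimple representation and is reductive. Put $m=12n\,|\mathbf G/\mathbf G^0|$ and
$$
Z=\{g\in\mathbf G:\ \text{the two eigenvalues of $\phi(g^m)$ are equal}\}.
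$$
At a supersingular prime, the ratio of the two Frobenius eigenvalues is a root of unity of degree at most $2$, and so its twelfth power is $1$. Hence, with finitely many exceptions, each prime in the lemma has a Frobenius element in $Z\cap G$.

We claim that $Z$ contains no component of $\mathbf G$. Over $\Qb_\ell$, choose a maximal torus $T$ and a Borel subgroup $B\supset T$ of $\mathbf G^0$. Since all such pairs are conjugate, every component contains an element $g$ that normalizes both $B$ and $T$. Then $g^m\in T$, and conjugation by $g$ permutes the positive roots. As $\phi$ is surjective, the ratio of its two eigenvalues on $T$, in a suitable order, is a positive root $\chi$. For $\xi\in T$ we have
$$
\chi\big((g\xi)^m\big)=\chi(g^m)\prod_{i=0}^{m-1}\chi(g^{-i}\xi g^i).
$$
A non-empty product of positive roots is a non-trivial character. Therefore the right-hand side is not constant in $\xi$, and the claim follows.

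Every non-empty open subset of the $\ell$-adic Lie group $G$ is Zariski dense in at least one component. So $Z\cap G$ is the zero set of an analytic function that vanishes on no open set, and it has Haar measure zero. It is closed, and it has only finitely many conjugates because it is stable under conjugation by the image of $\mathrm{Gal}(\Qb/K)$. The Chebotarev density theorem \cite[Section I.2.2]{Serre} now gives the lemma. \qed

\section{Proof of Theorem \ref{thm:clausen}\label{sec:clausen}}
We regard $g_2$, $g_3$ and $\mu$ from \eqref{eq:g} and \eqref{eq:rho} as series in $q$, and we put
$$
e=\frac{E_2}{12f},\qquad \kappa=\frac{Df}{f^2}-2e,\qquad \theta=t\frac{d}{dt}=\frac\mu fD.
$$
The series $g_2,g_3,\mu,\kappa$ lie in $\Z[1/6][[q]]$. Their squares are modular functions; for $\kappa$ this holds because $2f^3\kappa=D(f^2)-E_2f^2/3$ has weight $6$. So all four are algebraic over $\mathbb C(t)$, and hence over $\Q(t)$ since their coefficients are rational. Their iterated $\theta$-derivatives are also algebraic over $\Q(t)$ and lie in $\Z[1/6][[q]]$. All these functions are holomorphic at the regular point $\tau$, and they take algebraic values there because $t(\tau)$ is algebraic.

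From Ramanujan's identity $DE_2=(E_2^2-E_4)/12$ we obtain
\begin{align*}
\theta f&=\mu f(\kappa+2e),\\
\theta(fe)&=\mu f\big(e^2-g_2/12\big),\\
\theta(fe^2)&=-\mu f\big(\kappa e^2+g_2e/6\big).
\end{align*}
By induction it follows that
\begin{align}
\theta^if=f\,q_i(e), \label{eq:qi}
\end{align}
where $q_i(X)$ is a polynomial of degree at most $2$. Its coefficients are polynomials over $\Z[1/6]$ in $\mu,\kappa,g_2$ and their $\theta$-derivatives. The first three are
\begin{align}
q_0=1,\qquad q_1=\mu(\kappa+2X),\qquad q_2=2\mu^2X^2+\cdots. \label{eq:q012}
\end{align}
For $R=\sum_ir_ik^i$ we define $Q_R=\sum_ir_iq_i$, with the coefficients evaluated at $\tau$. Since $\mu(\tau)\neq0$, the assertion on degrees follows from \eqref{eq:q012}. Formula \eqref{eq:arch} follows from \eqref{eq:qi}.

We next compute $\alpha_p$ and $\beta_p$ as series in $q$ modulo a prime $p\geqslant5$. The lattice $2\pi i(\Z+\tau\Z)$ has invariants $E_4/12$ and $-E_6/216$. For this lattice, with $1+T=\exp(w)$, the Fourier expansion of $\wp$ can be written as
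\begin{align}
\wp(w)-\frac{E_2}{12}=\frac{d}{dw}\Big(-\frac1T+\sum_{m,n\geqslant1}q^{mn}\big((1+T)^m-(1+T)^{-m}\big)\Big). \label{eq:tate}
\end{align}
Consequently $u=T+\cdots$ has coefficients in $\Z[1/6][[q]]$, and so has the inverse series $T=u+\cdots$. By \eqref{eq:tate}, the differential $(x-E_2/12)\omega$ is the derivative of a Laurent series in $u$ over that ring. Also, the coefficient of $u^p$ in $w=\log(1+T)$ is $1/p$ plus a $p$-integral series. Therefore $\alpha_p\equiv1$ and $\beta_p\equiv E_2/12$ for this lattice.

If $g_2$ and $g_3$ are given weights $4$ and $6$, then $\alpha_p$ and $\beta_p$ are homogeneous of weights $p-1$ and $p+1$. For the invariants \eqref{eq:g} we thus have
\begin{align}
\alpha_p\equiv f^{(1-p)/2},\qquad\beta_p\equiv e\,\alpha_p\pmod p. \label{eq:ab}
\end{align}

Let $F_p(t)=\sum_{k<p}A_kt^k$. For large $p$, property (L) gives $F(t)\equiv F_p(t)F(t^p)$, that is, $F_p\equiv f^{1-p}$. Since $\theta$ annihilates $p$-th powers modulo $p$, we deduce from \eqref{eq:qi} and \eqref{eq:ab} that
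\begin{align}
\sum_{k=0}^{p-1}k^iA_kt^k\equiv f^{-p}\,\theta^if\equiv\alpha_p^2\,q_i(\beta_p/\alpha_p)\pmod p \label{eq:formal}
\end{align}
as series in $q$. The right-hand side is a quadratic form in $\alpha_p$ and $\beta_p$.

It remains to specialize \eqref{eq:formal} at $\tau$. Let $\mathcal O\subset\Z[1/6][[q]]$ be the ring generated by $1/6$, $t$, $g_2$, $g_3$ and the coefficients of the $q_i$ with $i\leqslant\deg R$. Both ends of \eqref{eq:formal} belong to $\mathcal O$. The ring $\mathcal O\otimes\Qb$ embeds in $\Qb[[q]]$, so it is a domain, and it has dimension one. By the Bertini--Noether theorem, $\mathcal O/p\mathcal O$ is a domain of dimension one for all large $p$. Its image in $\mathbb F_p[[q]]$ contains the transcendental element $t$, and so the map $\mathcal O/p\mathcal O\to\mathbb F_p[[q]]$ is injective.

Hence \eqref{eq:formal} holds in $\mathcal O/p\mathcal O$. Evaluation at $\tau$ is a homomorphism from $\mathcal O$ to a number field, and its image is $p$-integral for all large $p$. This gives \eqref{eq:clausen}. \qed

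\section{Proof of Theorem \ref{thm:density}\label{sec:density}}
Let $K=\Q(g_2,g_3,s)$ and $n=[K:\Q]$, and put $\gamma_k=\beta_k-s\alpha_k$. Replacing $(g_2,g_3,s)$ by $(c^4g_2,c^6g_3,c^2s)$ multiplies $\gamma_p$ by $c^{p+1}$. We may therefore assume that $g_2/4$, $g_3/4$ and $s$ lie in the ring of integers $\mathcal O_K$. Then $u^2x$ and $u^3y$ belong to $\mathcal O_K[[u]]$, and every $\gamma_k$ belongs to $\mathcal O_K$.

Call an embedding $K\to\Qb_p$ {\it good} if $p\geqslant5$ is unramified in $K$, the discriminant of \eqref{eq:E} is a unit there, and $\gamma_p\equiv0$. Let $\nu(p)$ be the proportion of good embeddings, and let
$$
V(J)=\sum_{p\leqslant J}\nu(p)\frac{\log p}p.
$$
We have to show that $V(J)\leqslant(1/2+o(1))\log J$.

Define
$$
X=\zeta(w)+sw,\qquad\Theta=\sigma(w)\exp(sw^2/2),\qquad Y_l=\Theta^{(l)}/\Theta.
$$
Then $Y_0=1$ and $Y_{l+1}=Y_l'+XY_l$, while $X'=s-x$, $x'=y$ and $y'=6x^2-g_2/2$. Thus $Y_l$ is a polynomial in $X,x,y$ over $\mathcal O_K$. It is monic of degree $l$ in $X$, and each of its monomials has weight at most $l$ when $X,x,y$ have weights $1,2,3$. On the other hand, $Y_l$ has at most simple poles, however large $l$ is. This last property is what produces the constant $1/2$.

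Fix an integer $M\geqslant2$, put $L=4nM^2$, and let $J$ be a large integer. Put $H=J+2L$. The implied constants below may depend on $g_2,g_3,s$ and $M$, but not on $J$. We work with the $LJ$ functions
$$
\varphi_{il}=x^iY_l\qquad(0\leqslant i<L,\ 0\leqslant l<J).
$$
They are linearly independent over $\mathbb C$. Indeed, $X$ has a single simple pole modulo $\Lambda$, so it has a non-zero quasi-period, and therefore it is transcendental over the field of elliptic functions. Put $\Psi=\sigma^{2L-2}\Theta$. This function vanishes to order $2L-1$ on $\Lambda$ and nowhere else, and each $\Psi\varphi_{il}=\sigma^{2L-2}\wp^i\,\Theta^{(l)}$ is entire.

\begin{lem}\label{lem:zero}
A non-zero linear combination $\Phi$ of the $\varphi_{il}$ vanishes at $w=0$ to order at most $2L^2J$.
\end{lem}
\pf Let $r=LJ$, and let $W\neq0$ be the Wronskian of the $\varphi_{il}$. If $\delta$ is the quasi-period of $X$ along $\varpi\in\Lambda$, then $\Theta(w+\varpi)$ is a constant multiple of $\exp(\delta w)\Theta(w)$. Hence
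$$
Y_l(w+\varpi)=\sum_{m=0}^l{l\choose m}\delta^{l-m}Y_m(w).
$$
This substitution has determinant $1$, so $W$ is elliptic. It has no poles outside $\Lambda$, and therefore it cannot vanish at $0$. The Wronskian of the entire functions $\Psi\varphi_{il}$ is $\Psi^rW$, and so its order at $0$ is at most $r(2L-1)$.

If $\Phi$ has order $N$, then we may replace one of these entire functions by $\Psi\Phi$, which has order $N+2L-1$. This shows that $\Psi^rW$ has order at least $N+2L-r$. Hence $N\leqslant2Lr$. \qed

\begin{lem}\label{lem:denom}
Let $\Phi=\sum_kc_ku^k$ be a linear combination of the $\varphi_{il}$ with coefficients in $\Z$. Let $v$ be the valuation defined by an embedding $K\to\Qb_p$, with $v(p)=1$. Then, for $k\geqslant-H$,
\begin{align*}
v(c_k)\geqslant\begin{cases}
-(k+H)/(p-1)&\text{in all cases},\\[2pt]
-2(k+H)/p^2&\text{if the embedding is good},\\[2pt]
0&\text{if $p>k+H$}.
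\end{cases}
\end{align*}
\end{lem}
\pf The series $u^H\Phi$ is a polynomial over $\mathcal O_K$ in $u$, $u^2x$, $u^3y$ and
$$
uX=1-\sum_{m\geqslant1}\frac{\gamma_m}{m}u^{m+1}.
$$
For $\epsilon>0$, the series $\sum_{m\geqslant0}b_mu^m$ with $v(b_m)\geqslant-\epsilon m$ for all $m$ form a ring. Since $v(m)\leqslant m/(p-1)$, this ring contains $uX$ when $\epsilon=1/(p-1)$.

At a good embedding, Lemma \ref{lem:cartier}(a) shows that $v(\gamma_m)\geqslant1$ whenever $p\mid m$. So $\gamma_m/m$ is integral unless $p^2\mid m$, and in that case $v(m)\leqslant2m/p^2$. We may then take $\epsilon=2/p^2$. Finally, if $p>k+H$, then the coefficients of $uX$ up to $u^{k+H}$ are integral. \qed

We now construct the auxiliary function. Consider the coefficients of $u^k$ in the $\varphi_{il}$, for $-2L<k<MJ$. By Lemma \ref{lem:denom} they have the common denominator
$$
\Delta=\prod_{p\leqslant MJ+H}p^{\lceil(MJ+H)/(p-1)\rceil},
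$$
and the estimates of Chebyshev and Mertens give $\log\Delta=(M+1)J\log J+O(J)$. At each complex embedding, Cauchy's inequality for $\Theta^{(l)}$ gives $|\varphi_{il}|\leqslant J!\exp(O(J))$ on a small fixed circle around $u=0$. So these coefficients are also at most $J!\exp(O(J))$ in absolute value.

We ask for integers $b_{il}$ such that $\Phi=\sum b_{il}\varphi_{il}$ vanishes at $u=0$ to order at least $MJ$. After multiplication by $\Delta$ and expansion in an integral basis of $K$, this is a system of at most $2nMJ$ linear equations over $\Z$ in $4nM^2J$ unknowns. The logarithms of its coefficients are at most $(M+2)J\log J+O(J)$, and the exponent in Siegel's lemma is at most $1/(2M-1)\leqslant1/M$. Hence there is a non-zero solution with
\begin{align}
\log|b_{il}|\leqslant2J\log J+O(J). \label{eq:siegel}
\end{align}
Let $c\,u^N$, with $c\in K^\times$, be the leading term of $\Phi$. By construction and by Lemma \ref{lem:zero},
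\begin{align}
MJ\leqslant N\leqslant2L^2J. \label{eq:N}
\end{align}

We bound $c$ from above. Since $u=w+\cdots$, the entire function $\Psi\Phi$ begins with $c\,w^{N+2L-1}$. The entire functions $\sigma$, $\sigma^2\wp$ and $\Theta$ are bounded by $\exp(O(1+|w|^2))$. On the circle $|w|=\sqrt N$ we therefore have $|\Psi\varphi_{il}|\leqslant J!\exp(O(J))$. Cauchy's inequality, together with \eqref{eq:siegel} and \eqref{eq:N}, yields
\begin{align}
\log|c|\leqslant-\tfrac12N\log J+3J\log J+O(J). \label{eq:upper}
\end{align}
The $b_{il}$ are rational integers, and the coefficients of the $\varphi_{il}$ are polynomials over $\Q$ in $g_2,g_3,s$. Hence the same argument, applied to the conjugate curves, proves \eqref{eq:upper} for every conjugate of $c$.

On the other hand, Lemma \ref{lem:denom} and Mertens' estimate give
\begin{align*}
\frac1n\log|N_{K/\Q}(c)|
&\geqslant-(N+H)\sum_{p\leqslant N+H}\left(\frac{1-\nu(p)}{p-1}+\frac2{p^2}\right)\log p\\
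&\geqslant-(N+H)\big(\log J-V(J)\big)-O(J).
\end{align*}
Comparing this with \eqref{eq:upper}, and using $N\geqslant MJ$ and $H=J+O(1)$, we find that
$$
1-\frac{V(J)}{\log J}\geqslant\frac{N/2-3J}{N+H}-o(1)\geqslant\frac{M-6}{2(M+1)}-o(1)
$$
as $J\to\infty$. Since $M$ is arbitrary, the theorem follows. \qed

\noindent{\it Remark.} By Lemma \ref{lem:cm}, the bound $1/2$ is attained when $E$ has complex multiplication and $s=s^*$.

\section{Proof of Theorem \ref{thm:main}\label{sec:main}}
All functions are now evaluated at $\tau$. Let $E$ be the curve \eqref{eq:E} with the invariants \eqref{eq:g}. Its lattice is $2\pi i\sqrt f\,(\Z+\tau\Z)$, so $E$ has complex multiplication if and only if $\tau$ is imaginary quadratic. By Theorem \ref{thm:clausen} and \eqref{eq:q012},
\begin{align}
S_p(ak+b)\equiv\alpha_p\big(2a\mu\,\beta_p+(a\mu\kappa+b)\,\alpha_p\big)\pmod p \label{eq:linear}
\end{align}
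for all large $p$.

Suppose first that $\tau$ is not imaginary quadratic. By Lemma \ref{lem:ss}, the congruence $\alpha_p\equiv0$ has density zero. If $a=0$, then \eqref{eq:linear} shows that \eqref{eq:cong} has density zero. If $a\neq0$, then for large $p$ the second factor in \eqref{eq:linear} vanishes only where
$$
\beta_p\equiv s\alpha_p,\qquad s=-\frac{a\mu\kappa+b}{2a\mu}.
$$
By Theorem \ref{thm:density}, the upper density of \eqref{eq:cong} is at most $1/2$.

Now suppose that $\tau$ is imaginary quadratic. For the lattice $2\pi i(\Z+\tau\Z)$, the function $\zeta(w)+E_2w/12$ has quasi-period $0$ along $2\pi i$ by \eqref{eq:tate}, and hence quasi-period $-1$ along $2\pi i\tau$ by Legendre's relation. After we subtract $w/(4\pi\im\tau)$, the quasi-period along $\varpi$ becomes $\overline\varpi/(4\pi\im\tau)$. Rescaling the lattice, we find for $E$ that
\begin{align}
s^*=e-\frac1{4\pi f\im\tau},\qquad\text{and hence}\qquad\rho=-\mu(\kappa+2s^*). \label{eq:sstar}
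\end{align}
In particular $\rho$ is algebraic, by Lemma \ref{lem:cm}. The congruence \eqref{eq:linear} now reads
$$
S_p(ak+b)\equiv2a\mu\,\alpha_p(\beta_p-s^*\alpha_p)+(b-a\rho)\,\alpha_p^2\pmod p.
$$
By Lemma \ref{lem:cm} the first term vanishes for all large $p$, which proves (i). If $b\neq a\rho$, then for large $p$ the second term vanishes exactly when $p$ is inert in $\Q(\tau)$. These primes have density $1/2$. \qed

\noindent{\it Proof of Corollary \ref{cor:eleven}.}
Take $d=6$ and choose $\tau$ with $j(\tau)=j$. This point is regular because $j\neq0,1728$. By the solution of the class number one problem there are thirteen rational singular moduli, namely $0$, $1728$ and the eleven values in the table. At these eleven points, $\rho$ is the ratio $b/a$ in the known series \eqref{eq:ram}; see \cite{CC88,CG}. The corollary therefore follows from Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:poly}\label{sec:poly}}
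We use the theorem of Elkies \cite{Elkies} that an elliptic curve over a number field with a real embedding has infinitely many supersingular primes.

\begin{lem}\label{lem:elkies}
Let $\tau$ be a regular point such that $j(\tau)$ has a real conjugate. If $S_p(R)\equiv0\pmod p$ for all large $p$, then $\deg Q_R\leqslant1$.
\end{lem}
\pf Supersingularity depends only on the $j$-invariant. So Elkies' theorem provides infinitely many $p$ with an embedding at which $\alpha_p\equiv0$. For large such $p$, formula \eqref{eq:clausen} gives $c_2\beta_p^2\equiv0$, while $\beta_p\not\equiv0$ by Lemma \ref{lem:cartier}(b). Thus $c_2$ is divisible by infinitely many primes, and $c_2=0$. \qed

Let $R$ be as in Theorem \ref{thm:poly}. By Lemma \ref{lem:elkies} and \eqref{eq:q012}, there are algebraic numbers $a,b$ with $Q_R=Q_{ak+b}$. By Theorem \ref{thm:clausen}, the weights $R$ and $ak+b$ give the same infinite sum, and they give congruent truncated sums for all large $p$. If $a=b=0$, then the infinite sum is $0$. Otherwise Theorem \ref{thm:main} shows that $\tau$ is imaginary quadratic and $b=a\rho$. In that case \eqref{eq:ram} gives the sum $c/\pi$ with $c=a\mu/(2\im\tau)\in\Qb$. \qed

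\noindent{\it Proof of Corollary \ref{cor:poly}.}
The number $j(\tau)$ is real. For $d=6$ it equals $1/z$. In the other three cases it is a rational function over $\Q$ of $h(\tau)$, and $h(\tau)$ is real by \eqref{eq:param}, because it satisfies a real quadratic equation of discriminant $1-Cz>0$.

Denote by $R_P$ the sum of the first two terms on the right of \eqref{eq:tele}. By the recurrence for $A_k$ we have
$$
R_P(k)A_kz^k=T_k-T_{k+1},\qquad T_k=k^3P(k-1)A_kz^k.
$$
Hence $S_p(R_P)=-T_p\equiv0\pmod p$ for all large $p$. Together with Theorem \ref{thm:main}(i), this shows that every weight \eqref{eq:tele} satisfies the congruence.

Conversely, since $Cz\neq1$, we have $\deg R_P=\deg P+3$. So any $R$ can be written as $R_P+R_1$ with $\deg R_1\leqslant2$. If $R$ satisfies the congruence, then so does $R_1$. By Lemma \ref{lem:elkies} we get $\deg R_1=\deg Q_{R_1}\leqslant1$, and Theorem \ref{thm:main} shows that $R_1$ has the stated form. \qed

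\noindent{\it Remark.} The converse of Theorem \ref{thm:poly} holds when $\tau$ is imaginary quadratic. Write $Q_R=c_0'+c_1'(X-s^*)+c_2'(X-s^*)^2$. By \eqref{eq:arch} and \eqref{eq:sstar} the infinite sum equals
$$
c_0'f+\frac{c_1'}{4\pi\im\tau}+\frac{c_2'}{(4\pi\im\tau)^2f}.
$$
By a theorem of G.~V. Chudnovsky \cite{Chud}, $\pi$ and a period of $E$ are algebraically independent, and hence so are $\pi$ and $f(\tau)$. The sum can therefore be an algebraic multiple of $1/\pi$ only if $c_0'=c_2'=0$, and then the congruence holds by \eqref{eq:clausen} and Lemma \ref{lem:cm}.

For other $\tau$ we do not prove the converse. It would follow from the algebraic independence of $\pi$, a period of $E$ and the corresponding quasi-period, which is an open case of Grothendieck's period conjecture.

\begin{thebibliography}{99}
\small

\bibitem{ABD} B. Adamczewski, J.P. Bell and E. Delaygue, Algebraic independence of $G$-functions and congruences ``\`a la Lucas'', Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019), 515--559.

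\bibitem{Andre} Y. Andr\'e, Sur la conjecture des $p$-courbures de Grothendieck--Katz et un probl\`eme de Dwork, in: Geometric Aspects of Dwork Theory, de Gruyter, Berlin, 2004, pp. 55--112.

\bibitem{BRSTT} A. Babei, M. Roy, H. Swisher, B. Tobin and F.-T. Tu, Supercongruences arising from Ramanujan-Sato series, arXiv:2408.08844.

\bibitem{Beukers}\label{bib:beukers} F. Beukers, Supercongruences using modular forms, Algebra Number Theory 20 (2026); arXiv:2403.03301.

\bibitem{Beuk0} F. Beukers, ibid., Section 1, the theorem on Van Hamme congruences at split primes.

\bibitem{Bost} J.-B. Bost, Algebraic leaves of algebraic foliations over number fields, Publ. Math. Inst. Hautes \'Etudes Sci. 93 (2001), 161--221.

\bibitem{CDLNS} S. Chisholm, A. Deines, L. Long, G. Nebe and H. Swisher, $p$-Adic analogues of Ramanujan type formulas for $1/\pi$, Mathematics 1 (2013), 9--30.

\bibitem{CC85} D.V. Chudnovsky and G.V. Chudnovsky, Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations, in: Lecture Notes in Math. 1135, Springer, Berlin, 1985, pp. 52--100.

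\bibitem{CC88} D.V. Chudnovsky and G.V. Chudnovsky, Approximations and complex multiplication according to Ramanujan, in: Ramanujan Revisited, Academic Press, Boston, 1988, pp. 375--472.

\bibitem{Chud} G.V. Chudnovsky, Contributions to the Theory of Transcendental Numbers, Amer. Math. Soc., Providence, 1984.

\bibitem{CG} H. Cohen and J. Guillera, Rational hypergeometric Ramanujan identities for $1/\pi^c$: survey and generalizations, arXiv:2101.12592.

\bibitem{Cooper} S. Cooper, Ramanujan's Theta Functions, Springer, Cham, 2017.

\bibitem{Elkies} N.D. Elkies, Supersingular primes for elliptic curves over real number fields, Compositio Math. 72 (1989), 165--172.

\bibitem{GGZ} H.-F. Guo, V.J.W. Guo and J. Zeng, A $q$-Clausen-Orr type formula and its applications, arXiv preprint, August 2016.

\bibitem{GZ} V.J.W. Guo and W. Zudilin, A $q$-microscope for supercongruences, Adv. Math. 346 (2019), 329--358.

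\bibitem{Herblot} M. Herblot, Algebraic points on meromorphic curves, arXiv:1204.6336.

\bibitem{Katz73} N.M. Katz, $p$-adic properties of modular schemes and modular forms, in: Lecture Notes in Math. 350, Springer, Berlin, 1973, pp. 69--190.

\bibitem{Katz76} N.M. Katz, $p$-adic interpolation of real analytic Eisenstein series, Ann. of Math. 104 (1976), 459--571.

\bibitem{MS} A. Malik and A. Straub, Divisibility properties of sporadic Ap\'ery-like numbers, Res. Number Theory 2 (2016), Art. 5.

\bibitem{Serre} J.-P. Serre, Abelian $\ell$-adic Representations and Elliptic Curves, Benjamin, New York, 1968.

\bibitem{Silverman} J.H. Silverman, The Arithmetic of Elliptic Curves, 2nd ed., Springer, Dordrecht, 2009.

\bibitem{Sun} Z.-W. Sun, New series for powers of $\pi$ and related congruence conjectures, Electron. Res. Arch. 28 (2020), 1273--1342.

\bibitem{Tang} Y. Tang, Cycles in the de Rham cohomology of abelian varieties over number fields, Compos. Math. 154 (2018), 850--882.

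\bibitem{VH} L. Van Hamme, Some conjectures concerning partial sums of generalized hypergeometric series, in: $p$-Adic Functional Analysis (Nijmegen, 1996), Dekker, New York, 1997, pp. 223--236.

\bibitem{Zud} W. Zudilin, Ramanujan-type supercongruences, J. Number Theory 129 (2009), 1848--1857.

\end{thebibliography}

\end{document}
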